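\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X_N}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\title[A short proof of Poisson--Dirichlet statistics]
{A short proof of Poisson--Dirichlet statistics for a log-correlated
Gaussian field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arguin and Zindy [\emph{Ann. Appl. Probab.} \textbf{24} (2014) 1446--1481]
proved that the low-temperature Gibbs measure of a log-correlated Gaussian
field on the circle has, in the limit, overlaps $0$ or $1$ and
Poisson--Dirichlet statistics. We give a short, self-contained proof of both
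theorems. They follow from a lower bound on the expected maximum, by Jensen's
inequality and one integration by parts. The lower bound is itself obtained
from a change of measure and a harmonic sum. The proof needs no count of high
points, no second moment or barrier estimate, no comparison with a tree and no
limiting free energy.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Gibbs measure of a Gaussian field with
logarithmic correlations. Carpentier and Le Doussal \cite{CLD} predicted that
at low temperature it has the same statistics as the Gibbs measure of
independent Gaussian variables. Arguin and Zindy \cite{AZ} confirmed the
prediction for a nonhierarchical field built from the construction of Bacry
and Muzy \cite{BM}. Their two main results are Theorems \ref{thm:two} and
\ref{thm:pd} below.

We give a simpler proof of these results. It rests on the following
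observation. If the expected maximum agrees to first order with that of
independent variables, then the low-temperature Gibbs weights are dominated, up
to a negligible factor, by the annealed weights at the critical temperature.
The latter only tilt a Gaussian law, so they tell us the value of the field at
a sampled point, scale by scale. Two scales suffice to determine the law of all
the overlaps.

The theorems are deduced in Section \ref{sec:outline} from a single estimate,
Proposition \ref{prop:line}, which is proved in Sections \ref{sec:max} and
\ref{sec:line}. The Appendix states the textbook facts that are used and
carries out two elementary integrations.

\subsection{The model}

Let $\mathbb T=\R/\mathbb Z$, with distance $\|x-y\|\in[0,1/2]$. Let $\mu$ be a
Gaussian white noise on the cylinder $\mathbb T\times(0,\infty)$ with intensity
$\theta(\mathrm dz,\mathrm dh)=h^{-2}\dd z\dd h$. That is, the variables
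$\mu(A)$, $\theta(A)<\infty$, are jointly Gaussian and centered, with
$\E[\mu(A)\mu(A')]=\theta(A\cap A')$. Put $f(h)=h\wedge\frac12$ and consider
the cones
\[
A_u(x):=\{(z,h): h\ge u,\ \|z-x\|\le f(h)/2\}.
\]
For $N\ge4$ and $x\in\X:=\{0,\frac1N,\dots,\frac{N-1}N\}$, the field at scale
$t$ and the full field are
\[
X_x(t):=\mu\bigl(A_{N^{-t}}(x)\bigr),\qquad X_x:=X_x(1).
\]
As in \cite[Section 1.2]{AZ}, the variance parameter is set to $1$; any other
value only rescales the temperature. The \emph{overlap} of two points of $\X$
is
\[
q(x,y):=-\frac{\log\|x-y\|}{\log N}\quad\text{for }x\ne y,\qquad q(x,x):=1.
\]
It takes values in $[0,1]$. Throughout, $n:=\log N$, and $C$ denotes an
absolute constant that may change from line to line.

The next lemma, proved in Appendix \ref{app:cones}, is all we need to know
about the cones.

\begin{lemma}\label{lem:cones}
\textup{(i)} Let $t\in\{\frac12,1\}$, $\ell=\|x-y\|$ and $a=\ell\vee N^{-t}$.
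Then
\[
\E[X_x(t)X_y]=\E[X_x(t)X_y(t)]=\log\frac1{2a}+1-\frac\ell a .
\]
\textup{(ii)} Up to $\theta$-null sets, $A_{1/N}(0)\cap A_{1/N}(y)$ increases
as $y$ moves toward $0$ along either half of the circle.
\end{lemma}

In particular, the law of $X$ is invariant under rotations of $\X$, and
\begin{gather}
v:=\E[X_x^2]=n+1-\log2,\qquad
\E[X_xX_y]=\log\frac1{2\|x-y\|}\quad(x\neq y),\label{eq:cov}\\
\bigl|\E[X_x(t)X_y]-n\,(q(x,y)\wedge t)\bigr|\le1
\qquad\bigl(x,y\in\X,\ t\in\{\tfrac12,1\}\bigr).\label{eq:covq}
\end{gather}

\subsection{Main results}

The Gibbs measure at inverse temperature $\beta$ is
\[
G(x)=G_{\beta,N}(x):=\frac{\ee^{\beta X_x}}{\sum_{y\in\X}\ee^{\beta X_y}},
\qquad x\in\X .
\]
Given the field, let $x_1,x_2,\dots$ be independent samples from $G$. We write
$\langle\cdot\rangle$ for the average over these samples, and
$q_{ll'}:=q(x_l,x_{l'})$. From now on,
\[
\beta>\beta_c:=\sqrt2,\qquad \alpha:=\beta_c/\beta\in(0,1).
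\]

\begin{theorem}[{\cite[Theorem 1.4]{AZ}}]\label{thm:two}
As $N\to\infty$, the law of $q_{12}$ under $\E\langle\cdot\rangle$ converges
weakly to $\alpha\delta_0+(1-\alpha)\delta_1$. Equivalently,
\[
\lim_{N\to\infty}\E\bigl[G_{\beta,N}^{\times2}\{q_{12}\le q\}\bigr]=
\begin{cases}\beta_c/\beta,&0<q<1,\\ 1,&q=1.\end{cases}
\]
\end{theorem}

The display in \cite{AZ} also lists $q=0$. This endpoint must be read as a
value of the limiting distribution function, because every overlap is positive
when $N$ is finite. Weak convergence is what is proved there as well.

Let $(\eta_i)$ be the points of a Poisson process on $(0,\infty)$ with
intensity $w^{-\alpha-1}\dd w$. Their sum $T$ is almost surely positive and
finite. The decreasing rearrangement $\xi=(\xi_k)$ of $(\eta_i/T)$ is a
\emph{Poisson--Dirichlet variable} of parameter $\alpha$. Expectation over
$(\eta_i)$ is denoted by $E$.

\begin{theorem}[{\cite[Theorem 1.5]{AZ}}]\label{thm:pd}
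For every $s\ge2$ and every continuous $F:[0,1]^{s(s-1)/2}\to\R$,
\[
\lim_{N\to\infty}\E\bigl\langle F\bigl((q_{ll'})_{l<l'\le s}\bigr)\bigr\rangle
=E\Bigl[\sum_{k_1,\dots,k_s}\xi_{k_1}\cdots\xi_{k_s}\,
F\bigl((\delta_{k_lk_{l'}})_{l<l'\le s}\bigr)\Bigr].
\]
\end{theorem}

\subsection{Relation to previous results}

The earlier proofs of such theorems that we know of follow three routes.

The first is that of \cite{AZ,AZ2}, after Bovier and Kurkova \cite{BK}. One
computes the limiting free energy of a field with scale-dependent variance, and
differentiates it in the perturbation. In \cite{AZ} this requires counting high
points by the multiscale method of Daviaud \cite{Dav}. The weights are then
identified through Panchenko's energy concentration theorem and the
Dovbysh--Sudakov representation. For random models of the Riemann zeta
function, Arguin and Tai \cite{AT} simplified the count by means of Kistler's
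second moment method \cite{Kis}. More recently Ouimet \cite{Oui} used a
comparison with Gaussian forests. Both still compute the perturbed free energy.

The second route is Jagannath's \cite{Jag}, for the branching random walk. It
excludes intermediate overlaps by barrier estimates, and takes the tightness of
the centered maximum and the free energy as inputs. The third route goes
through a fine analysis of the near-maximal values; see \cite{BRV,MRV,BL} and
the universality theorem of Ganguly and Nam \cite{GN}. It yields more than the
law of the overlaps, but at a much greater cost.

Here Sections \ref{sec:max} and \ref{sec:line} replace all of these estimates,
and they are the contribution of this paper. Their tools are classical.
Size-biasing and conditioning on a spine go back to Kahane and Peyri\`ere
\cite{KP} and Lyons \cite{Lyo}. The use of relative entropy and concentration
to compare two means is the transportation argument, in the form given by
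Bobkov and G\"otze \cite{BG}. The idea that a Gaussian field is strongly
constrained when its maximum matches the independent case is present in
\cite{Cha,CDD}. For branching random walks, Chen, Madaule and Mallein
\cite{CMM} describe the path of a sampled particle far more precisely than
Proposition \ref{prop:line} does.

Section \ref{sec:outline} streamlines known arguments. Lemma \ref{lem:gg} is a
form of the Ghirlanda--Guerra identities \cite{GG}, and integration by parts
against part of the scales is used in \cite{BK,AZ}. That such identities
characterize Poisson--Dirichlet weights is shown in Talagrand's book
\cite{Tal}. We express this through the partition of the samples, as Ouimet
\cite{Oui} also does, and the Chinese restaurant rule \cite{Pit}.

\section{Outline of the proof}\label{sec:outline}

There are three steps. We locate the value of the field at a sampled point, we
integrate by parts, and we recognize the resulting recursion. Only the proof of
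the first step and one Poisson integral are deferred.

\subsection{The field at a sampled point}

\begin{proposition}\label{prop:line}
For $t\in\{\frac12,1\}$,
\[
\E\bigl\langle\,|X_{x_1}(t)-\sqrt2\,tn|\,\bigr\rangle\le Cn^{7/8}.
\]
\end{proposition}

Any bound of order $o(n)$ would be enough for what follows.

\subsection{Integration by parts at two scales}

\begin{lemma}\label{lem:gg}
Fix $1\le k\le s$ and $t\in\{\frac12,1\}$. Uniformly over deterministic
functions $\Phi=\Phi(x_1,\dots,x_s)$ with $|\Phi|\le1$,
\begin{equation}\label{eq:gg}
s\,\E\bigl\langle\Phi\cdot(q_{k,s+1}\wedge t)\bigr\rangle
=\E\Bigl\langle\Phi\cdot\Bigl(\sum_{l=1}^s(q_{kl}\wedge t)-\alpha t\Bigr)
\Bigr\rangle+o(1).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $x_1,\dots,x_s$,
\[
\frac{\partial}{\partial X_y}\prod_{l=1}^sG(x_l)
=\beta\Bigl(\sum_{l=1}^s\one_{\{x_l=y\}}-sG(y)\Bigr)\prod_{l=1}^sG(x_l).
\]
Hence Gaussian integration by parts \eqref{eq:ibp} gives, with
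$K(x,y):=\E[X_x(t)X_y]$,
\[
\E\bigl\langle\Phi\, X_{x_k}(t)\bigr\rangle
=\beta\,\E\Bigl\langle\Phi\cdot\Bigl(\sum_{l=1}^sK(x_k,x_l)
-sK(x_k,x_{s+1})\Bigr)\Bigr\rangle .
\]
Divide by $\beta n$. The left side becomes
$\alpha t\,\E\langle\Phi\rangle+o(1)$ by Proposition \ref{prop:line}. On the
right side, $K/n$ is within $1/n$ of $q\wedge t$ by \eqref{eq:covq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
With $s=1$ and $\Phi=1$, equation \eqref{eq:gg} reads
$\E\langle q_{12}\wedge t\rangle\to(1-\alpha)t$. Round the overlaps by setting
$r_{ll'}:=\one_{\{q_{ll'}>1/2\}}$. Then
$|q_{12}-r_{12}|=2(q_{12}\wedge\frac12)-q_{12}$, so that
\begin{equation}\label{eq:round}
\E\bigl\langle|q_{12}-r_{12}|\bigr\rangle\longrightarrow
2\cdot\frac{1-\alpha}2-(1-\alpha)=0.
\end{equation}
It follows that $\E\langle r_{12}\rangle\to1-\alpha$. Since
$r_{12}\in\{0,1\}$, the theorem is proved.
\end{proof}

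\subsection{A sampling rule for Poisson--Dirichlet variables}

Let $\pi$ be a partition of $\{1,\dots,s\}$. For a block $B$ of $\pi$, let
$\pi^B$ be the partition obtained by adding $s+1$ to $B$. Let $\pi^*$ be the
one obtained by adding the singleton $\{s+1\}$. Every partition of
$\{1,\dots,s+1\}$ is of one of these two forms.

Given $\xi$, draw independent labels $k_1,k_2,\dots$ with law $\xi$. Let
$p(\pi)$ be the probability, averaged over $\xi$, that grouping $1,\dots,s$ by
equal labels produces $\pi$. The following rule is classical \cite{Pit}; a
proof is included in Appendix \ref{app:crp}.

\begin{lemma}\label{lem:crp}
For every partition $\pi$ of $\{1,\dots,s\}$ and every block $B$ of $\pi$,
\[
p(\pi^B)=\frac{|B|-\alpha}{s}\,p(\pi),\qquad
p(\pi^*)=p(\pi)-\sum_{B'\in\pi}p(\pi^{B'}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:pd}]
Probabilities refer to $\E\langle\cdot\rangle$. Write $l\sim l'$ if
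$r_{ll'}=1$. On any fixed finite set of indices, $\sim$ is an equivalence
relation with probability tending to $1$. Indeed, by \eqref{eq:round}, with
probability tending to $1$ all the overlaps that exceed $1/2$ also exceed
$3/4$. In that case $l\sim l'$ and $l'\sim l''$ imply
$\|x_l-x_{l''}\|\le2N^{-3/4}<N^{-1/2}$ for $N>16$, and so $l\sim l''$.

For a partition $\pi$ of $\{1,\dots,s\}$, let $\Phi_\pi$ be the indicator that
$\sim$ is an equivalence relation on $\{1,\dots,s\}$ whose classes are the
blocks of $\pi$. Put $p_N(\pi):=\E\langle\Phi_\pi\rangle$. Let $k\in B\in\pi$.
Whenever $\sim$ is an equivalence relation on $\{1,\dots,s+1\}$,
\[
\Phi_\pi\, r_{k,s+1}=\Phi_{\pi^B},\qquad
\Phi_\pi\sum_{l=1}^sr_{kl}=|B|\,\Phi_\pi,\qquad
\Phi_{\pi^*}=\Phi_\pi-\sum_{B'\in\pi}\Phi_{\pi^{B'}}.
\]
Apply \eqref{eq:gg} with $t=1$ and $\Phi=\Phi_\pi$, and replace each $q_{ll'}$
by $r_{ll'}$ using \eqref{eq:round}. Together with the three identities above,
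this gives
\[
p_N(\pi^B)=\frac{|B|-\alpha}{s}\,p_N(\pi)+o(1),\qquad
p_N(\pi^*)=p_N(\pi)-\sum_{B'\in\pi}p_N(\pi^{B'})+o(1).
\]
For $s=1$, both $p_N$ and $p$ equal $1$. By Lemma \ref{lem:crp} and induction
on $s$, we get $p_N(\pi)\to p(\pi)$ for every $\pi$. Thus
$(r_{ll'})_{l<l'\le s}$ converges in law to
$(\delta_{k_lk_{l'}})_{l<l'\le s}$. By \eqref{eq:round}, so does
$(q_{ll'})_{l<l'\le s}$, which is the claim.
\end{proof}

\section{The expected maximum}\label{sec:max}

Let $M:=\max_{x\in\X}X_x$. To bound $\E M$ from below, we pass to a measure
under which the maximum is visibly large, and check that this change of measure
has small entropy.

\begin{proposition}\label{prop:max}
$\E M\ge\sqrt2\,v-Cn^{3/4}$.
\end{proposition}

\begin{proof}
Let $c_y:=\E[X_0X_y]$, and consider the probability density
\[
W:=\frac1N\sum_{x\in\X}\ee^{\sqrt2X_x-v}.
\]
Let $\Psi$ be a rotation-invariant function of the field, of at most linear
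growth. The $N$ terms of $W$ contribute equally to $\E[W\Psi(X)]$. The
Cameron--Martin formula \eqref{eq:cm}, applied to the term $x=0$, therefore
gives $\E[W\Psi(X)]=\E[\Psi(X+\sqrt2\,c)]$. The choices $\Psi=M$ and
$\Psi=\log W$ yield
\begin{align}
\E[WM]&=\E\max_y\,(X_y+\sqrt2\,c_y)\ge\E[X_0+\sqrt2\,v]=\sqrt2\,v,
\label{eq:WM}\\
\E[W\log W]&=\E\log\Bigl(\frac1N\sum_y\ee^{\sqrt2X_y-v+2c_y}\Bigr).
\label{eq:WlogW}
\end{align}

To bound the entropy \eqref{eq:WlogW}, let
$S_y:=\mu(A_{1/N}(0)\cap A_{1/N}(y))$ be the part of $X_y$ that is shared with
$X_0$. The remainder $X_y-S_y=\mu(A_{1/N}(y)\setminus A_{1/N}(0))$ has variance
$v-c_y$ and is independent of the whole vector $S$. Jensen's inequality,
conditionally on $S$, gives
\[
\E[W\log W]\le\E\log\Bigl(\frac1N\sum_y\ee^{\sqrt2S_y+c_y}\Bigr)
\le\sqrt2\,\E\max_yS_y+\log\Bigl(\frac1N\sum_y\ee^{c_y}\Bigr).
\]
By \eqref{eq:cov}, the last sum is harmonic:
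\[
\frac1N\sum_y\ee^{c_y}\le\frac\ee2+\sum_{1\le j\le N/2}\frac1j\le n+2 .
\]
By Lemma \ref{lem:cones}(ii), as $y$ moves toward $0$ along either half of the
circle, $S_y$ is a martingale with terminal value $X_0$. Doob's inequality
\eqref{eq:doob} on each half gives $\E\max_yS_y^2\le8v$. Hence
\begin{equation}\label{eq:entropy}
\E[W\log W]\le4\sqrt v+\log(n+2)\le C\sqrt n .
\end{equation}

Finally, let $\lambda>0$. Jensen's inequality under the density $W$ and
Gaussian concentration \eqref{eq:conc} give
\[
\lambda\,\E[WM]-\E[W\log W]=\E\Bigl[W\log\frac{\ee^{\lambda M}}W\Bigr]
\le\log\E\,\ee^{\lambda M}\le\lambda\,\E M+\frac{\lambda^2v}2 .
\]
By \eqref{eq:WM} and \eqref{eq:entropy},
$\E M\ge\sqrt2\,v-C\sqrt n/\lambda-\lambda v/2$. Take $\lambda=n^{-1/4}$.
\end{proof}

\section{The sampled point from the maximum: Proof of Proposition
\ref{prop:line}}\label{sec:line}

The partition function is at least $\ee^{\beta M}$. Since $X_x\le M$ and
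$\beta>\sqrt2$, it follows that
\begin{equation}\label{eq:dom}
G(x)\le\ee^{\beta(X_x-M)}\le\ee^{\sqrt2(X_x-M)} .
\end{equation}
This is the domination announced in the Introduction.

Let $v_t:=\E[X_x(t)^2]=\E[X_x(t)X_x]=tn+1-\log2$, and put
$D_x:=X_x(t)-\sqrt2\,v_t$. For $\lambda>0$, the Gaussian variable
$\sqrt2X_x\pm\lambda D_x$ has mean $\mp\sqrt2\lambda v_t$ and variance
$2v\pm2\sqrt2\lambda v_t+\lambda^2v_t$. The terms linear in $\lambda$ cancel in
its exponential moment. Adding the two signs, we get
\begin{equation}\label{eq:mgf}
\E\,\ee^{\sqrt2X_x+\lambda|D_x|}\le2\,\ee^{v+\lambda^2v_t/2}.
\end{equation}
By Jensen's inequality for the Gibbs measure and \eqref{eq:dom},
\[
\lambda\bigl\langle|D_{x_1}|\bigr\rangle
\le\log\bigl\langle\ee^{\lambda|D_{x_1}|}\bigr\rangle
\le\log\Bigl(\sum_{x\in\X}\ee^{\sqrt2X_x+\lambda|D_x|}\Bigr)-\sqrt2\,M .
\]
Take expectations and use Jensen's inequality once more. By \eqref{eq:mgf},
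Proposition \ref{prop:max} and $n\le v$,
\[
\lambda\,\E\bigl\langle|D_{x_1}|\bigr\rangle
\le\log2+n+v+\frac{\lambda^2v_t}2-\sqrt2\,\E M
\le C\bigl(\lambda^2n+n^{3/4}\bigr).
\]
The choice $\lambda=n^{-1/8}$ gives $\E\langle|D_{x_1}|\rangle\le Cn^{7/8}$.
Since $|v_t-tn|\le1$, Proposition \ref{prop:line} follows. \qed

\appendix
\section{Standard facts and two integrations}

\subsection{Gaussian, martingale and Poisson formulas}

Apart from Jensen's and Markov's inequalities, the following are the only
results used without proof.

Let $(Y,Z_1,\dots,Z_d)$ be a centered Gaussian vector and $Z=(Z_i)_{i\le d}$.
For $g$ smooth and bounded with bounded gradient, the \emph{integration by
parts formula} is
\begin{equation}\label{eq:ibp}
\E[Yg(Z)]=\sum_i\E[YZ_i]\,\E[\partial_ig(Z)].
\end{equation}
For $g$ measurable and of at most linear growth, the \emph{Cameron--Martin
formula} is
\begin{equation}\label{eq:cm}
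\E\bigl[\ee^{Y-\E[Y^2]/2}g(Z)\bigr]=\E\bigl[g(Z+\E[YZ])\bigr].
\end{equation}
If every $Z_i$ has variance at most $v$, then $\max_iZ_i$ is a
$\sqrt v$-Lipschitz function of a standard Gaussian vector, and \emph{Gaussian
concentration} \cite[Theorem 5.5]{BLM} states that
\begin{equation}\label{eq:conc}
\log\E\,\ee^{\lambda\max_iZ_i}\le\lambda\,\E\max_iZ_i+\lambda^2v/2,
\qquad\lambda\in\R .
\end{equation}

For a square-integrable martingale $(S_j)_{j\le m}$, \emph{Doob's inequality}
is
\begin{equation}\label{eq:doob}
\E\max_{j\le m}S_j^2\le4\,\E[S_m^2].
\end{equation}

For a Poisson process $\eta$ on $(0,\infty)$ with $\sigma$-finite diffuse
intensity $\nu$, and measurable $g\ge0$, the \emph{Mecke formula}
\cite[Theorem 4.4]{LP} is
\begin{equation}\label{eq:mecke}
E\sum_{\substack{i_1,\dots,i_m\\ \text{distinct}}}
g(\eta_{i_1},\dots,\eta_{i_m};\eta)
=\int E\,g\bigl(w_1,\dots,w_m;\eta\cup\{w_1,\dots,w_m\}\bigr)\,
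\nu^{\otimes m}(\mathrm dw).
\end{equation}

\subsection{Proof of Lemma \ref{lem:cones}}\label{app:cones}

By rotation and reflection, take $x=0$ and $y=\ell\in[0,1/2]$. At height $h$,
the sections of the two cones are arcs of length $f(h)$ centered at $0$ and
$\ell$. Since $\ell+f(h)\le1$, their intersection is, up to one point, the
interval $[\ell-f(h)/2,\,f(h)/2]$, which is empty if $\ell>f(h)$. This interval
grows as $\ell$ decreases, which proves (ii). Both covariances in (i) equal
\[
\int_{N^{-t}}^\infty\frac{(f(h)-\ell)_+}{h^2}\dd h
=\int_a^{1/2}\frac{h-\ell}{h^2}\dd h+(1-2\ell)
=\log\frac1{2a}+1-\frac\ell a ,
\]
where $a\le1/2$ because $N\ge4$. \qed

\subsection{Proof of Lemma \ref{lem:crp}}\label{app:crp}

The second identity is the additivity of probability. For the first, let $\pi$
have $m$ blocks, of sizes $b_1,\dots,b_m$. Write
$T^{-s}=\Gamma(s)^{-1}\int_0^\infty z^{s-1}\ee^{-zT}\dd z$ and apply
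\eqref{eq:mecke}:
\begin{align*}
p(\pi)&=E\sum_{\substack{i_1,\dots,i_m\\ \text{distinct}}}
\frac{\eta_{i_1}^{b_1}\cdots\eta_{i_m}^{b_m}}{T^s}
=\frac1{\Gamma(s)}\int_0^\infty z^{s-1}E[\ee^{-zT}]
\prod_{j=1}^m\Bigl(\int_0^\infty w^{b_j-\alpha-1}\ee^{-zw}\dd w\Bigr)\dd z\\
&=\frac{\prod_{j=1}^m\Gamma(b_j-\alpha)}{\Gamma(s)}
\int_0^\infty z^{m\alpha-1}E[\ee^{-zT}]\dd z .
\end{align*}
The last integral depends on $\pi$ only through $m$. Passing from $\pi$ to
$\pi^B$ keeps $m$ fixed, and increases $|B|$ and $s$ by one. It therefore
multiplies $p(\pi)$ by $(|B|-\alpha)/s$. \qed

\end{document}
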